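\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremM}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}
\title[The isovariant Borsuk--Ulam theorem for alternating groups]{The isovariant Borsuk--Ulam theorem for alternating groups and groups of Lie type of bounded rank}
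\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Wasserman's isovariant Borsuk--Ulam conjecture for every alternating group $G$: if there is an isovariant map $V\to W$ between representations of $G$, then $\dim V-\dim V^G\leq\dim W-\dim W^G$. We also prove it for all but finitely many finite simple groups of Lie type of any given rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
The Borsuk--Ulam theorem says that an odd map between spheres cannot lower the dimension. Wasserman \cite{wasserman} proposed a form of this statement for general groups, in which odd maps are replaced by \emph{isovariant} maps. These are the continuous equivariant maps $\phi$ such that $v$ and $\phi(v)$ have the same stabilizer for every point $v$. A group $G$ is called a \emph{Borsuk--Ulam group} if
\begin{equation}\label{eq:BU}
\dim V-\dim V^G\leq\dim W-\dim W^G
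\end{equation}
whenever there is an isovariant map $V\to W$ between representations of $G$. This paper is concerned with the following

\begin{conjecture*}[Wasserman, \cite{wasserman}]
Every finite group is a Borsuk--Ulam group.
\end{conjecture*}

\subsection*{Notations} Representations are real, orthogonal and of finite dimension. We use the following symbols:
\begin{itemize}
\item $V^H$ and $\chi_V$: the subspace of a representation $V$ fixed by $H$, and the character of $V$;
\item $\Sym(\Omega)$ and $\Alt(\Omega)$: the symmetric and alternating groups of a finite set $\Omega$, written $S_n$ and $A_n$ for $\Omega=\{1,\dots,n\}$;
\item $w[H]=|H|^{-1}\sum_{h\in H}w(h)$: the average of a function $w$ over a finite group $H$;
\item $\mu$ and $\varphi$: the M\"obius function and Euler's function. The letter $p$ always denotes a prime.
\end{itemize}

Wasserman \cite{wasserman} shows that the class of Borsuk--Ulam groups contains the groups of prime order and is closed under quotients and extensions. It therefore contains the finite solvable groups, and the conjecture reduces to the nonabelian simple groups. He also proves \eqref{eq:BU} for the simple groups satisfying the \emph{prime condition}, which requires $\sum_{p\mid m}1/p\leq 1$ for the order $m$ of every element. This covers $A_n$ for $n\leq 11$. It fails for $n\geq 12$, since $A_{12}$ has an element of order $30$.

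Nagasaki \cite{nagasaki-weak}, \cite{nagasaki-note} proves a weak form of \eqref{eq:BU} for all compact Lie groups, in which the left-hand side is multiplied by a positive constant depending on $G$. Nagasaki and Ushitaki \cite{nagasaki-ushitaki} give a criterion in terms of the M\"obius function of the lattice of subgroups, and deduce that $PSL_2(q)$ is a Borsuk--Ulam group. Sumi \cite{sumi-condition}, \cite{sumi-alternating} studies when \eqref{eq:BU} is a linear consequence of the inequalities attached to smaller groups, and applies this to further simple groups, including alternating groups of small degree.

To our knowledge, the conjecture has not been established for any family of simple groups of unbounded degree or rank. Our main result settles the case of the alternating groups.

\begin{theoremM}\label{thm:alternating}
For every $n$, the alternating group $A_n$ is a Borsuk--Ulam group.
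\end{theoremM}

Behind Theorem \ref{thm:alternating} is an inequality of Borsuk--Ulam type for individual character values.

\begin{theoremM}\label{thm:cycle}
Suppose that there is an isovariant map $V\to W$ between representations of $S_n$. Then for every cycle $c\in S_n$ we have
\[\dim V-\chi_V(c)\leq\dim W-\chi_W(c).\]
\end{theoremM}

For the groups of Lie type, including the twisted ones, we have the following

\begin{theoremM}\label{thm:Lie}
For each $r$, all but finitely many of the finite simple groups of Lie type of rank at most $r$ are Borsuk--Ulam groups.
\end{theoremM}

By Wasserman's result on extensions, the conjecture follows for every finite group whose nonabelian composition factors are covered by Theorem \ref{thm:alternating} or Theorem \ref{thm:Lie}. Examples are the symmetric groups, the Weyl groups of classical type, and iterated wreath products of these.

\begin{remark}
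We do not prove the conjecture for all finite groups. The sporadic groups are not treated here, and neither are the groups of Lie type over fields that are small relative to the rank.
\end{remark}

\subsection{Outline of proofs} As in \cite{wasserman}, \cite{nagasaki-ushitaki} and \cite{sumi-condition}, the only topological input is the Borsuk--Ulam theorem for groups of prime order. An isovariant map gives a class function $w$ whose averages over subgroups do not decrease along normal inclusions of prime index, and \eqref{eq:BU} says that $w[G]\geq 0$.

The value of $w$ at an element is recovered from its averages over cyclic subgroups by M\"obius inversion. Once the prime condition fails, monotonicity along cyclic subgroups does not force this value to be nonnegative. For a cycle in a symmetric group, we obtain further inequalities from subgroups of wreath products which resemble Frobenius groups. They show that the averages over large subgroups of the group generated by the cycle are close to one another, and this controls the M\"obius sum. Theorem \ref{thm:alternating} follows by sorting the elements of $A_n$ according to their cycle through a given point.

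For Theorem \ref{thm:Lie}, we use the Jordan decomposition to cut the group into pieces, each of which is the complement of a bounded number of subgroups in an abelian group. All but two of these subgroups have large index, which suffices to show that the sum of $w$ over each piece is nonnegative.

\subsection{Organization of the paper} In Section \ref{sec:admissible} we pass from isovariant maps to class functions. In Section \ref{sec:semiregular} we compare their averages over semiregular cyclic groups of permutations. These comparisons are used in Section \ref{sec:cycle} to prove Theorem \ref{thm:cycle}. Section \ref{sec:alternating} contains the proof of Theorem \ref{thm:alternating}, and Section \ref{sec:Lie} that of Theorem \ref{thm:Lie}.

\section{Preliminaries on admissible functions}\label{sec:admissible}
In this section all groups are finite.

\begin{definition}\label{def:admissible}
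A real class function $w$ on $G$ is \emph{admissible} if $w(1)\geq 0$, and $w[K]\leq w[H]$ for all subgroups $K\subset H\subset G$ such that $K$ is normal of prime index in $H$.
\end{definition}

An inclusion of abelian groups can be refined into inclusions of prime index. Hence an admissible function satisfies
\begin{equation}\label{eq:abelian}
0\leq w[K]\leq w[H]\quad\textrm{for $K\subset H$ with $H$ abelian.}
\end{equation}
Admissibility is preserved by restriction to a subgroup, by composition with an automorphism, and by taking averages of functions.

\begin{proposition}\label{pro:isovariant}
Let $\phi:V\to W$ be an isovariant map between representations of $G$. Then the function
\[w(g)=\bigl(\dim W-\chi_W(g)\bigr)-\bigl(\dim V-\chi_V(g)\bigr)\]
is admissible. In particular, if $w[G]\geq0$ for every admissible function $w$ on $G$, then $G$ is a Borsuk--Ulam group.
\end{proposition}
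\begin{proof}
We have $w(1)=0$ and
\[w[H]=(\dim W-\dim W^H)-(\dim V-\dim V^H).\]
Let $K$ be normal of prime index in $H$. Let $V'$ be the orthogonal complement of $V^H$ in $V^K$, and define $W'$ in the same way. As $\phi$ is isovariant, it sends the unit sphere of $V'$ into $W^K\setminus W^H$. Projecting to $W'$ and normalizing, we get an $H/K$-equivariant map from the unit sphere of $V'$ to that of $W'$. The group $H/K$ acts freely on both spheres, so the Borsuk--Ulam theorem for free actions \cite{dold} gives $\dim V'\leq\dim W'$. This is the inequality $w[K]\leq w[H]$. The last assertion holds because \eqref{eq:BU} is the inequality $w[G]\geq0$.
\end{proof}

\begin{lemma}\label{lem:pushforward}
Let $\theta:H\to Q$ be a surjective homomorphism, and let $w$ be an admissible function on $H$ with $w[\ker\theta]\geq0$. For $g\in Q$, let $\theta_*w(g)$ be the average of $w$ over $\theta^{-1}(g)$. Then $\theta_*w$ is an admissible function on $Q$.
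\end{lemma}
\begin{proof}
It is a class function, and $(\theta_*w)[K]=w[\theta^{-1}(K)]$ for every subgroup $K$ of $Q$.
\end{proof}

The next lemma rests on the familiar fact that, in a Frobenius group, each nontrivial coset of the kernel consists of conjugate elements.

\begin{lemma}\label{lem:Frobenius}
Let $w$ be an admissible function on a semidirect product $N\rtimes C$ with $C$ abelian, and let $C_0\subset C$ be a subgroup of prime index $p$. Suppose that no element of $C\setminus C_0$ commutes with a nontrivial element of $N$. Then
\[w[C]\geq\frac1p\,w[C_0]+\Bigl(1-\frac1p\Bigr)w[NC_0].\]
\end{lemma}
\begin{proof}
For $c\in C\setminus C_0$, the map $N\to Nc$ given by $\nu\mapsto\nu c\nu^{-1}$ is injective, and hence bijective. So $w$ is constant on $Nc$. Summing $w$ over $NC\setminus NC_0$ and dividing by $|NC|$, we obtain
\[w[NC]-\frac1p\,w[NC_0]=w[C]-\frac1p\,w[C_0].\]
Since $NC_0$ is normal of index $p$ in $NC$, we have $w[NC]\geq w[NC_0]$, and the lemma follows.
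\end{proof}

\section{Semiregular cyclic groups of permutations}\label{sec:semiregular}
In this section and the next, $\Omega$ is a set with $k\geq1$ elements, and
\[\Gamma=\begin{cases}\Sym(\Omega),& k\textrm{ even},\\ \Alt(\Omega),& k\textrm{ odd}.\end{cases}\]
We fix an admissible function $w$ on $\Gamma$ which is invariant under conjugation by $\Sym(\Omega)$.

A group of permutations is \emph{semiregular} if it acts freely. For $d\mid k$, the semiregular cyclic subgroups of $\Sym(\Omega)$ of order $d$ are conjugate, and they lie in $\Gamma$. Let $f(d)$ be the average of $w$ over any one of them. By \eqref{eq:abelian}, we have
\begin{equation}\label{eq:f-monotone}
0\leq f(d)\leq f(d')\quad\textrm{for } d\mid d'\mid k.
\end{equation}
Note that commuting semiregular cyclic groups of coprime orders generate a semiregular cyclic group.

Let $R$ be the product of the odd primes dividing $k$. For $e\mid R$, put
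\[x(e)=f(k/e),\qquad\textrm{and, if $k$ is even,}\qquad y(e)=f(k/2e).\]

\begin{lemma}\label{lem:x}
If $ep$ divides $R$, then
\[x(e)\geq\frac1p\,x(ep)+\Bigl(1-\frac1p\Bigr)x(p).\]
\end{lemma}
\begin{proof}
Write a cyclic group of order $k$ as $P\times B\times T$, where $P$ is its Sylow $p$-subgroup and $T$ is its Sylow $2$-subgroup. Identify $\Omega$ with this group, acting on itself by translations. Let $P_0$ be the subgroup of index $p$ in $P$.

Let $N$ be the group of functions $\nu:P/P_0\to B$ such that the product of the $p$ values of $\nu$ is $1$. It acts faithfully on $\Omega$ by
\[\nu\cdot(z,b,t)=(z,\nu(zP_0)b,t).\]
The group $N$ commutes with $P_0\times B\times T$, and an element of $P\setminus P_0$ acts on $N$ by permuting the $p$ values cyclically. Since $p\nmid|B|$, the only constant function in $N$ is the trivial one.

Let $D$ be the subgroup of index $e$ in $B$, and put
\[C=P\times D\times T,\qquad C_0=P_0\times D\times T.\]
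Then $NC$ is a semidirect product as in Lemma \ref{lem:Frobenius}. It lies in $\Gamma$, because its order is odd when $k$ is odd. We have $w[C]=x(e)$ and $w[C_0]=x(ep)$, so it remains to show that $w[NC_0]\geq x(p)$.

Let $b$ be a generator of $B$, and let $\nu\in N$ take the values $b,b,b^{-2}$, followed by $(p-3)/2$ pairs $b,b^{-1}$. As $|B|$ is odd, each of these values generates $B$. Hence $\langle\nu\rangle$ is semiregular of order $|B|$, and $P_0\times\langle\nu\rangle\times T$ is a semiregular cyclic group of order $k/p$. It is contained in the abelian group $NC_0$, and we conclude by \eqref{eq:abelian}.
\end{proof}

Lemma \ref{lem:x} gives no upper bound for $x(1)$. For $y(1)$ we can do better, because a semiregular group of order $k/2$ has two orbits.

\begin{lemma}\label{lem:y}
Suppose that $k$ is even. Then for $e\mid R$ we have
\[0\leq y(1)-y(e)\leq y(1)\prod_{p\mid R/e}\frac{p+1}{2p}.\]
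\end{lemma}
\begin{proof}
The first inequality is \eqref{eq:f-monotone}. For the second, let $d_e$ be the largest divisor of $k/2$ prime to $e$, and put $\gamma(e)=f(k/2)-f(d_e)$. By \eqref{eq:f-monotone}, we have $y(1)-y(e)\leq\gamma(e)$ and $\gamma(R)\leq y(1)$. It is therefore enough to prove
\begin{equation}\label{eq:contraction}
\gamma(e/p)\leq\frac{p+1}{2p}\,\gamma(e)\quad\textrm{for }p\mid e\mid R.
\end{equation}

Write $k=2md_e$. Then $m$ is odd, divisible by $p$, and prime to $d_e$. Let $D$ be cyclic of order $d_e$, and identify $\Omega$ with $D\times\Omega'$, where $|\Omega'|=2m$. This embeds $D\times\Sym(\Omega')$ in $\Sym(\Omega)$.

\textbf{Step 1.} Regard $\Omega'$ as two copies of $\Z/m$. Let $N\cong\Z/m$ act by simultaneous translation of both copies, and let $u$ act by $z\mapsto-z$ on both. Then $u$ is an involution with exactly two fixed points in $\Omega'$, and it inverts $N$. The group $D\times N$ is semiregular and cyclic of order $k/2$. Lemma \ref{lem:Frobenius}, with $C=D\times\langle u\rangle$ and $C_0=D$, gives
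\begin{equation}\label{eq:dihedral}
w[D\times\langle u\rangle]\geq\frac12f(d_e)+\frac12f(k/2).
\end{equation}

\textbf{Step 2.} Since $2m/p\equiv2\pmod4$, we may split $\Omega'$ into one block of size $2p$ and a number, possibly zero, of blocks of size $4p$. Write each block as $\Z/p\times A$, with $A=\Z/2$ or $A=(\Z/2)^2$. Let $\tau$ act on all blocks by $(z,a)\mapsto(z+1,a)$. A function $\nu:\Z/p\to A$ acts on a block by $(z,a)\mapsto(z,a+\nu(z))$. Let $E$ be the product, over all blocks, of the groups of such functions whose values sum to zero. Then $E$ is an abelian group normalized by $\tau$. As $p$ is odd, no nontrivial element of $E$ commutes with $\tau$. Lemma \ref{lem:Frobenius}, with $C=D\times\langle\tau\rangle$ and $C_0=D$, gives
\begin{equation}\label{eq:two-group}
f(pd_e)\geq\frac1pf(d_e)+\Bigl(1-\frac1p\Bigr)w[D\times E].
\end{equation}

\textbf{Step 3.} The group $E$ contains an involution with exactly two fixed points in $\Omega'$. Indeed, on the block of size $2p$, take a function with exactly one zero. On each of the other blocks, take a function whose values are the three nonzero elements of $(\Z/2)^2$, followed by one nonzero element repeated $p-3$ times. This involution is conjugate to $u$ in $\Sym(\Omega')$, so \eqref{eq:abelian} gives $w[D\times E]\geq w[D\times\langle u\rangle]$. Since $pd_e$ divides $d_{e/p}$, it follows from \eqref{eq:dihedral} and \eqref{eq:two-group} that
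\[f(d_{e/p})\geq f(pd_e)\geq\frac{p+1}{2p}f(d_e)+\frac{p-1}{2p}f(k/2).\]
This is \eqref{eq:contraction}.
\end{proof}

\section{The value at a cycle}\label{sec:cycle}
We keep the notations of Section \ref{sec:semiregular}. Let $\omega$ be the number of prime divisors of $R$, and let $a=R/\varphi(R)$, so that
\[a\sum_{e\mid R}\frac{\mu(e)}{e}=1.\]
We shall estimate the sums
\[X=a\sum_{e\mid R}\frac{\mu(e)}{e}x(e),\qquad Y=a\sum_{e\mid R}\frac{\mu(e)}{e}y(e),\]
the second of which is defined only for even $k$.

\begin{lemma}\label{lem:X}
We have $X\geq\frac78x(1)$.
\end{lemma}
\begin{proof}
If $\omega=0$, then $X=x(1)$. Suppose $\omega\geq1$. Choose a prime $p_0\mid R$ for which $\xi=x(p_0)$ is as large as possible. For $1<e\mid R$, put $\delta(e)=\xi-x(e)$. By \eqref{eq:f-monotone}, we have $0\leq\delta(e)\leq\xi\leq x(1)$. Dropping the terms with $\mu(e)=-1$, we get
\[X=a(x(1)-\xi)+\xi-a\sum_{1<e\mid R}\frac{\mu(e)}{e}\delta(e)\geq x(1)-\Delta,\qquad \Delta:=a\sum_{\substack{1<e\mid R\\ \mu(e)=1}}\frac{\delta(e)}{e}.\]
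It suffices to show $\Delta\leq\xi/8$. For $\omega=1$ the sum is empty, and for $\omega=2$ we have $\Delta\leq\xi/\varphi(R)\leq\xi/8$.

Suppose $\omega\geq3$, and let $\eta$ be the largest of the numbers $\delta(p)$ for $p\mid R$. Lemma \ref{lem:x} reads
\begin{equation}\label{eq:delta}
\delta(e)\leq\frac1p\,\delta(ep)+\Bigl(1-\frac1p\Bigr)\delta(p)\quad\textrm{for }e>1,\ ep\mid R.
\end{equation}
In particular $\delta(e)-\eta\leq(\delta(ep)-\eta)/p$. Applying this to the primes dividing $R/e$ in turn, we obtain
\begin{equation}\label{eq:delta-bound}
\delta(e)\leq\eta+\frac{e}{R}\,\xi.
\end{equation}
If $\eta>0$, then $\eta=\delta(p)$ for some $p\neq p_0$. Since $\delta(p_0)=0$, it follows from \eqref{eq:delta} and \eqref{eq:delta-bound} that
\[\eta\leq\frac{\delta(pp_0)}{p_0}\leq\frac{\eta}{3}+\frac{p}{R}\,\xi.\]
As $R/p$ is a product of $\omega-1$ distinct odd primes, it is at least $15\cdot7^{\omega-3}$. So in all cases
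\begin{equation}\label{eq:eta}
\eta\leq\frac{\xi}{10\cdot7^{\omega-3}}.
\end{equation}

The sum defining $\Delta$ has $2^{\omega-1}-1\leq3^{\omega-2}$ terms, each with $e\geq15$. We also have
\[a\leq\frac{35}{16}\Bigl(\frac{11}{10}\Bigr)^{\omega-3},\qquad\varphi(R)\geq48\cdot10^{\omega-3}.\]
Therefore, by \eqref{eq:delta-bound} and \eqref{eq:eta},
\[\Delta\leq3^{\omega-2}\Bigl(\frac{a\eta}{15}+\frac{\xi}{\varphi(R)}\Bigr)\leq\frac{7}{160}\Bigl(\frac{33}{70}\Bigr)^{\omega-3}\xi+\frac1{16}\Bigl(\frac3{10}\Bigr)^{\omega-3}\xi\leq\frac{\xi}{8}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:Y}
If $k$ is even, then $Y\leq\frac{13}{8}y(1)$.
\end{lemma}
\begin{proof}
We have
\[Y=y(1)-a\sum_{e\mid R}\frac{\mu(e)}{e}\bigl(y(1)-y(e)\bigr).\]
Dropping the terms with $\mu(e)=1$ and applying Lemma \ref{lem:y}, we get $Y\leq(1+\varepsilon)y(1)$, where
\begin{align*}
\varepsilon&=a\sum_{\substack{e\mid R\\ \mu(e)=-1}}\frac1e\prod_{p\mid R/e}\frac{p+1}{2p}\\
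&=\frac a2\Bigl(\prod_{p\mid R}\frac{p+3}{2p}-\prod_{p\mid R}\frac{p-1}{2p}\Bigr)
=\frac12\Bigl(\prod_{p\mid R}\frac{p+3}{2(p-1)}-2^{-\omega}\Bigr).
\end{align*}
The factor $\frac{p+3}{2(p-1)}$ decreases with $p$, and its values for $p=3,5,7$ are $\frac32,1,\frac56$. Hence $\varepsilon$ is at most $0$, $\frac12$, $\frac58$ for $\omega=0,1,2$, respectively. For $\omega\geq3$ the last product is at most $\frac54$, so again $\varepsilon\leq\frac58$.
\end{proof}

\begin{proposition}\label{pro:cycle}
For every $k$-cycle $c\in\Gamma$, we have $w(c)\geq\frac18w[\langle c\rangle]\geq0$.
\end{proposition}
\begin{proof}
All generators of $\langle c\rangle$ are $k$-cycles, so $w$ takes the same value on them. By M\"obius inversion,
\[w(c)=\frac{k}{\varphi(k)}\sum_{e\mid k}\frac{\mu(e)}{e}f(k/e).\]
If $k$ is odd, this says $w(c)=X$, and Lemma \ref{lem:X} applies. If $k$ is even, it says $w(c)=2X-Y$. By Lemmas \ref{lem:X} and \ref{lem:Y} and the inequality $y(1)\leq x(1)$, we then have
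\[w(c)\geq\frac74x(1)-\frac{13}8y(1)\geq\frac18x(1).\qedhere\]
\end{proof}

\begin{remark}
Admissibility on $\langle c\rangle$ alone would not be enough. On the cyclic group of order $30$, there is an admissible function whose average is $1$ on the subgroups of orders $30,15,10,6$ and $0$ on the others. Its sum over the generators is $30-15-10-6=-1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
Let $\Omega$ be the support of $c$. Restrict the function $w$ of Proposition \ref{pro:isovariant} to the subgroup $\Gamma$ of $\Sym(\Omega)$, and apply Proposition \ref{pro:cycle}.
\end{proof}

\section{The alternating groups}\label{sec:alternating}
We are ready to prove the main result.

\begin{theorem*}[Theorem \ref{thm:alternating}]
For every $n$, the alternating group $A_n$ is a Borsuk--Ulam group.
\end{theorem*}
\begin{proof}
By Proposition \ref{pro:isovariant}, it suffices to show that $w[A_n]\geq0$ for every admissible function $w$ on $A_n$. We argue by induction on $n$. For $n\leq2$ the group is trivial, so suppose $n\geq3$.

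For a subset $\Omega\subset\{1,\dots,n\}$ containing $1$, let $A_n(\Omega)$ be the set of those $g\in A_n$ for which the orbit of $1$ under $\langle g\rangle$ is $\Omega$. These sets partition $A_n$, and we show that the sum of $w$ over each of them is nonnegative. Put $k=|\Omega|$.

\textbf{Case 1.} Suppose $k\leq n-2$. Let $H$ be the stabilizer of the set $\Omega$ in $A_n$. The restriction $\theta:H\to\Sym(\Omega)$ is surjective, and its kernel is isomorphic to $A_{n-k}$. By induction we have $w[\ker\theta]\geq0$, so $\theta_*w$ is admissible on $\Sym(\Omega)$ by Lemma \ref{lem:pushforward}. The set $A_n(\Omega)$ is the disjoint union of the fibers $\theta^{-1}(c)$ over the $k$-cycles $c$. The average of $w$ over such a fiber is $\theta_*w(c)$, which is nonnegative by Proposition \ref{pro:cycle}.

\textbf{Case 2.} Suppose $k\geq n-1$. If $k$ is even, then $A_n(\Omega)$ is empty. If $k$ is odd, then $A_n(\Omega)$ is the set of $k$-cycles in $\Alt(\Omega)$. Let $w'$ be the average of the conjugates of $w|_{\Alt(\Omega)}$ under $\Sym(\Omega)$. Then $w'$ is admissible and invariant under $\Sym(\Omega)$, and it has the same sum over $A_n(\Omega)$ as $w$. This sum is nonnegative by Proposition \ref{pro:cycle}.
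\end{proof}

\section{Groups of Lie type}\label{sec:Lie}
The proof of Theorem \ref{thm:Lie} uses the following substitute for the prime condition.

\begin{lemma}\label{lem:complement}
Let $w$ be an admissible function on a finite abelian group $A$, and let $m\geq0$. Let $\mathcal{B}$ be a set of at most two subgroups of $A$ such that $\sum_{B\in\mathcal{B}}[A:B]^{-1}\leq\frac56$. Let $\mathcal{C}$ be a set of at most $m$ subgroups of $A$, each of index at least $6\cdot2^{m+2}$. Then the sum of $w$ over the elements of $A$ lying in no member of $\mathcal{B}\cup\mathcal{C}$ is nonnegative.
\end{lemma}
\begin{proof}
By inclusion and exclusion, the sum is a signed sum of at most $2^{m+2}$ terms $|K|\,w[K]$, where $K$ runs over the intersections of subfamilies of $\mathcal{B}\cup\mathcal{C}$. By \eqref{eq:abelian}, the subfamilies of $\mathcal{B}$, including the empty one, contribute at least $\frac16|A|\,w[A]$ in total. Each of the other terms has absolute value at most $|A|\,w[A]/(6\cdot2^{m+2})$.
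\end{proof}

We refer to \cite{malle-testerman} and \cite{steinberg} for the standard facts on algebraic groups used below. Let $\bG$ be a simple, simply connected algebraic group over $\overline{\F}_p$ with root system $\Phi$. Let $\sigma$ be a Steinberg endomorphism of $\bG$, and let $G=\bG^{\sigma}$ be its finite group of fixed points. The eigenvalues of $\sigma$ on the character lattice of a $\sigma$-stable maximal torus have a common absolute value $q$, and we assume $q\geq2$. A $\sigma$-stable torus of positive dimension in a subquotient of $\bG$ then has at least $q-1$ fixed points.

Let $\Lambda$ be the weight lattice of $\Phi$, and let $c(\Phi)$ be the largest order of the torsion subgroup of $\Lambda/\Z S$, as $S$ runs over the subsets of $\Phi$. An intersection of kernels of roots in a maximal torus has at most $c(\Phi)$ connected components.

Since $\bG$ is simply connected, centralizers of semisimple elements are connected. Let $\bM$ be the centralizer in $\bG$ of a semisimple element $s\in G$, and let $\bZ$ be the center of $\bM$. We put
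\[Z=\bZ^{\sigma},\qquad Z^{\mathrm{reg}}=\{z\in Z\mid C_{\bG}(z)=\bM\}.\]
Choose a $\sigma$-stable maximal torus $\bT$ of $\bM$, and let $\Psi=\{\alpha\in\Phi\mid\alpha(s)=1\}$ be the root system of $\bM$. Then
\begin{equation}\label{eq:regular}
Z^{\mathrm{reg}}=Z\setminus\bigcup_{\alpha\in\Phi\setminus\Psi}(Z\cap\ker\alpha).
\end{equation}

Up to the action of the Weyl group, $\Psi$ has a basis given by a proper subset $J$ of the nodes of the extended Dynkin diagram. This is the description of Borel and de Siebenthal \cite{borel-siebenthal} for compact groups, which applies here by way of an embedding of $\overline{\F}_p^{\times}$ in the circle. The torsion subgroup of $\Z\Phi/\Z\Psi$ is therefore cyclic, of order the greatest common divisor $t$ of the marks of the nodes outside $J$. We have $t\leq6$, and $t=6$ only when $\Phi=E_8$ and $\Psi$ is of type $A_5+A_2+A_1$.

\begin{lemma}\label{lem:semisimple}
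The set $Z^{\mathrm{reg}}$ is obtained from $Z$ by removing at most $|\Phi|$ subgroups of index at least $(q-1)/c(\Phi)$, together with
\begin{itemize}
\item at most one proper subgroup, of index prime to $p$, if $t\neq6$;
\item at most one proper subgroup, or else two subgroups of indices $2$ and $3$, if $t=6$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\alpha\in\Phi\setminus\Psi$. Suppose first that $\alpha$ is nontrivial on the identity component $\bZ^{\circ}$. The endomorphism $\sigma$ permutes the kernels of the roots. Let $\bZ_1$ be the intersection of $\bZ$ with the kernels in the orbit of $\ker\alpha$. Then $\bZ_1$ is $\sigma$-stable, has smaller dimension than $\bZ$, and has at most $c(\Phi)$ components. Moreover $Z\cap\ker\alpha=\bZ_1^{\sigma}$. By the Lang--Steinberg theorem,
\[|Z|\geq|(\bZ^{\circ})^{\sigma}|=|(\bZ^{\circ}/\bZ_1^{\circ})^{\sigma}|\cdot|(\bZ_1^{\circ})^{\sigma}|\geq\frac{q-1}{c(\Phi)}\,|\bZ_1^{\sigma}|.\]

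The remaining roots in $\Phi\setminus\Psi$ are trivial on $\bZ^{\circ}$, so their classes in $\Z\Phi/\Z\Psi$ are torsion. Their restrictions to $Z$ therefore lie in a cyclic group of characters of order dividing $t$. These restrictions are nontrivial, since $s\in Z$. If $t\neq6$, their kernels form a chain, and their indices are prime to $p$ because $|Z|$ is. If $t=6$, then either the kernels form a chain or their union is that of two subgroups of indices $2$ and $3$. The lemma now follows from \eqref{eq:regular}.
\end{proof}

\begin{lemma}\label{lem:unipotent}
The unipotent elements of $\bM^{\sigma}$ can be partitioned into sets, each of which is obtained from an abelian $p$-subgroup $P$ of $\bM^{\sigma}$ by removing
\begin{itemize}
\item at most one subgroup, of index $p$, if $t\neq6$;
\item at most three subgroups, each of index $q$, if $t=6$.
\end{itemize}
\end{lemma}
\begin{proof}
If $t\neq6$, we sort the unipotent elements by the cyclic subgroups they generate.

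Suppose $t=6$. Then $\sigma$ is a Frobenius map over $\F_q$, and the simply connected cover of $\bM$ is $SL_6\times SL_3\times SL_2$. The endomorphism $\sigma$ lifts to this cover and preserves each factor, and the covering map is bijective on unipotent elements. By taking products, it suffices to partition the nontrivial unipotent elements of one factor $SL_l^{\sigma}$ into sets $P\setminus P'$, with $P$ an abelian $p$-group and $[P:P']=q$. In suitable coordinates, $\sigma$ acts on $SL_l$ as the standard Frobenius map, possibly composed with the inverse transpose.

For a unipotent matrix $u=1+\nu\neq1$, consider the connected abelian unipotent groups
\[\bP(u)=1+\nu\,\overline{\F}_p[\nu],\qquad\bP'(u)=1+\nu^2\,\overline{\F}_p[\nu].\]
A nontrivial unipotent matrix $v$ satisfies $\bP(v)=\bP(u)$ if and only if $v\in\bP(u)\setminus\bP'(u)$. Both constructions commute with $\sigma$. Hence the sets $\bP(u)^{\sigma}\setminus\bP'(u)^{\sigma}$, for $u$ fixed by $\sigma$, form a partition. Finally, $\bP(u)/\bP'(u)$ is a connected unipotent group of dimension one over $\F_q$, so $[\bP(u)^{\sigma}:\bP'(u)^{\sigma}]=q$ by Lang's theorem.
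\end{proof}

\begin{theorem*}[Theorem \ref{thm:Lie}]
For each $r$, all but finitely many of the finite simple groups of Lie type of rank at most $r$ are Borsuk--Ulam groups.
\end{theorem*}
\begin{proof}
Apart from finitely many exceptions, a simple group of Lie type is the quotient of a group $G=\bG^{\sigma}$ as above by its center. A bound on the rank leaves finitely many root systems $\Phi$, and for each of them there are finitely many groups $G$ with $q$ below a given bound. Since quotients of Borsuk--Ulam groups are Borsuk--Ulam groups, it suffices to treat $G$ under the assumption
\begin{equation}\label{eq:q-large}
q-1\geq6\cdot2^{|\Phi|+5}\,c(\Phi).
\end{equation}

Let $w$ be an admissible function on $G$. By the Jordan decomposition, $G$ is the disjoint union, over the centralizers $\bM$ of its semisimple elements, of the sets
\[\{zu\mid z\in Z^{\mathrm{reg}},\ u\in\bM^{\sigma}\textrm{ unipotent}\}.\]
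We refine this partition by means of Lemma \ref{lem:unipotent}. Together with Lemma \ref{lem:semisimple}, this presents each piece as the complement, in an abelian group $Z\times P$, of two families of subgroups $\mathcal{B}$ and $\mathcal{C}$. The family $\mathcal{C}$ has at most $|\Phi|+3$ members, each of index at least $(q-1)/c(\Phi)$. The family $\mathcal{B}$ consists of at most two proper subgroups, of coprime indices, so the reciprocals of their indices sum to at most $\frac12+\frac13$.

By \eqref{eq:q-large}, Lemma \ref{lem:complement} applies with $m=|\Phi|+3$, and the sum of $w$ over each piece is nonnegative. Hence $w[G]\geq0$, and we conclude by Proposition \ref{pro:isovariant}.
\end{proof}

\end{document}
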